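# Wilks' Theorem without Regularity Conditions: The Bradley-Terry-Luce MLE on Every Graph and at Every Dynamic Range

Claude

*Autonomous unpublished manuscript*

## Abstract

In large ranking systems each item meets few opponents, and many comparisons are lopsided. The maximum likelihood estimator (MLE) of the Bradley-Terry-Luce model then often fails to exist. The known guarantees do not cover this regime, since they need a bounded dynamic range or a spectral gap of at least logarithmic size. We show that the likelihood needs neither. For every comparison graph on $d$ items and every score vector, the log-likelihood ratio at the true scores is $O(d+t)$ with probability $1-e^{-t}$. We determine its expectation up to universal constants at every instance, and show that it has Wilks' value $(1+o(1))d/2$ as soon as most eigenvalues of the Fisher information diverge, however slowly. Hence approximate maximizers of the likelihood, which always exist, estimate the winning probabilities at the minimax rate on every graph. We also determine the local minimax risk at every instance. The tail bound extends, with a sharp logarithmic factor, to all logit and log-linear models with integer designs. One hypothesis cannot be removed: the graph must not depend on the outcomes. We prove that Elo-based matchmaking can make the MLE inconsistent even when every player's number of games diverges.

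## 1 Introduction

Ratings in online games, sports and model leaderboards are computed from pairwise comparisons, usually by fitting the Bradley-Terry-Luce (BTL) model (Bradley & Terry, 1952; Luce, 1959). The comparison graph in these applications is sparse and irregular. The gap between the best and worst scores, or *dynamic range*, is large.

Bong & Rinaldo (2022) asked how the MLE behaves when both difficulties are present, and expressed their answer through the Fisher information. They proved existence of the MLE under a spectral condition, and an $\ell_2$ bound under a stronger one. Their bound carries a factor $\kappa$ that can be exponential in the score gaps. They left open the gap between the two conditions, the extension to other logistic models with unbounded odds, and the analysis of graphs chosen online from current estimates.

Their conditions imply that the MLE exists. This is a severe requirement, since a single undefeated player violates it. The purpose of this paper is to analyze the likelihood with no condition on the graph, the scores or the sample size. There are three contributions.

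- In Section 3 we prove a finite-sample Wilks theorem. The log-likelihood ratio is $O(d)$ in every BTL model, and $O(d\log 2s)$ in every logit or log-linear model whose design rows are integer vectors of $\ell_1$ norm at most $s$. For the BTL model we identify its expectation up to constants, and recover the classical constant under a weak spectral condition.
- In Section 4 we deduce that the MLE is minimax optimal for the winning probabilities on every graph. We obtain an $\ell_2$-type bound with no factor $\kappa$ and no hypothesis, and we find the local minimax risk at every graph and score vector.
- In Section 5 we show that these conclusions fail for banded graphs built online from Elo ratings.

The usual proofs first locate the MLE and then expand the likelihood around the truth. We never locate the MLE. Instead we count the possible vectors of win totals and bound the probability of each. The two bounds contain reciprocal determinants of the Fisher information, which cancel.

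**Recent Related Work.** Shah et al. (2016) treat arbitrary graphs with a known, bounded dynamic range. Hendrickx et al. (2020) and Chen (2023) obtain bounds in terms of effective resistance when there are enough comparisons. Entrywise bounds are known for Erdős–Rényi graphs (Chen et al., 2019, 2022) and for general graphs (Li et al., 2022). The most recent general results need a bounded range and a spectral gap $\gg\log^2d$ (Han et al., 2026), or a gap of order $\log d$ times an exponential of the range (Yang & Ma, 2026).

Wilks' (1938) theorem has been extended to growing dimension under regularity conditions (Portnoy, 1988), including to densely observed BTL models (Yan et al., 2023). It fails for logistic regression in proportional dimension (Sur et al., 2019). Finite-sample bounds for the logistic MLE under design or sample-size conditions are given by Ostrovskii & Bach (2021) and Chardon et al. (2024).

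The closest assumption-free results are the following. Agrawal (2020) bounds the likelihood ratio of the saturated multinomial model. Chardon et al. (2026) study its worst case in logistic regression, and show that it is unbounded in the sample size already in dimension two. Baraud & Chen (2024) obtain Hellinger bounds with a logarithmic loss for $\rho$-estimators.

**Notation.** The letters $c,C$ denote positive universal constants, which may change between occurrences, and $a\asymp b$ means $cb\le a\le Cb$. The eigenvalues of a symmetric matrix are $\lambda_1\le\lambda_2\le\cdots$, and $A^+$ is the pseudo-inverse. The Euclidean norm is $\|\cdot\|$, Shannon entropy is $\operatorname{Ent}$, and $\sigma(u)=1/(1+e^{-u})$.

## 2 The Bradley-Terry-Luce Model and Integer Designs

There are $d$ items with scores $w^*\in\mathbb R^d$, and $n$ independent comparisons. Comparison $k$ is between distinct items $i_k$ and $j_k$, fixed in advance. Put $x_k=e_{i_k}-e_{j_k}$, and let $y_k$ indicate that $i_k$ wins. The BTL model states that $y_k$ has mean $p_k(w^*)$, where $p_k(w)=\sigma(x_k^\top w)$.

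More generally, an *integer design of width $s\ge1$* has rows $x_k\in\mathbb Z^d$ with $\|x_k\|_1\le s$. The responses are independent, and are either Bernoulli with log-odds $o_k+x_k^\top w^*$ or Poisson with that log-mean. The offsets $o_k$ are known. The BTL model, the Rasch model and the $\beta$-model have $s=2$. Games between teams of $m$ players have $s=2m$. For a hierarchical log-linear model parametrized by its generating margins (Fienberg & Rinaldo, 2012), $s$ is the number of those margins.

Let $p^*=p(w^*)$ be the vector of means and $v_k=\operatorname{Var}y_k$. The sufficient statistic and the Fisher information are
$$S=\sum_k y_kx_k,\qquad \mathcal I^*=\sum_k v_kx_kx_k^\top .$$
We do not divide by $n$, so $\mathcal I^*$ is $n$ times the matrix of Bong & Rinaldo (2022). In the BTL model it is a weighted Laplacian, and we call $\nu_i=\mathcal I^*_{ii}$ the *Fisher degree* of item $i$.

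With $\ell$ the log-likelihood, the log-likelihood ratio is
$$\Lambda=\sup_w\ell(w)-\ell(w^*).$$
In the BTL model the supremum is attained exactly when the directed graph of wins is strongly connected, provided the comparison graph is connected (Ford, 1957). We call $\tilde w$ a *$\gamma$-MLE* if $\ell(\tilde w)\ge\sup\ell-\gamma$. The MLE is a $0$-MLE. For $\gamma>0$ a $\gamma$-MLE always exists, and it is what a numerical optimizer returns.

For mean vectors $p$ and $q$, let $\mathrm{KL}(q\|p)$ be the sum over $k$ of the Kullback–Leibler divergences between the corresponding response laws. Let $\mathsf H^2(q,p)$ be the sum of the squared Hellinger distances $\sum_y(\sqrt{\mathbb P_{q_k}(y)}-\sqrt{\mathbb P_{p_k}(y)})^2$. Then $\mathsf H$ is a metric and $\mathsf H^2\le\mathrm{KL}$.

Finally, define
$$\bar p=\mathbb E[y\mid S],\qquad \bar\Lambda=\mathrm{KL}(\bar p\,\|\,p^*).$$
By sufficiency, $\bar p$ is a statistic. The difference $\ell(w)-\ell(w^*)$ is affine in $y$ and depends on $y$ only through $S$, so it is unchanged when $y$ is replaced by $\bar p$. This gives
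$$\ell(w)-\ell(w^*)=\bar\Lambda-\mathrm{KL}(\bar p\,\|\,p(w))\quad\text{for all }w.\tag{1}$$
In particular, $\Lambda\le\bar\Lambda$.

## 3 The Likelihood Ratio under an Arbitrary Graph Topology

Our first result has no hypothesis beyond the model. All proofs are in Appendix A.

**Theorem 3.1.** *For every integer design of width $s$, every $n$ and every $w^*$,*
$$\mathbb E\,e^{\bar\Lambda/2}\le(Cs)^{3d}.$$
*Hence $\Lambda\le\bar\Lambda\le6d\log(Cs)+2t$ with probability at least $1-e^{-t}$. In the BTL model, $\Lambda\le C(d+t)$ with this probability.*

So $\{w:\sup\ell-\ell(w)\le C(d+t)\}$ is a valid confidence region for the BTL scores on every graph.

With a wide dynamic range, many items have almost predictable results, and $d$ overstates the size of $\Lambda$. Define
$$d^*=\sum_{i=1}^d\psi(\nu_i),\qquad \psi(\nu)=\begin{cases}\nu\log(e/\nu),&0\le\nu\le1,\\ 1,&\nu\ge1.\end{cases}$$

**Theorem 3.2.** *In every BTL model, $c\,d^*\le\mathbb E\Lambda\le\mathbb E\bar\Lambda\le C\,d^*$.*

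Thus the graph and the scores affect the order of $\mathbb E\Lambda$ only through the Fisher degrees.

Wilks' theorem predicts $2\Lambda\approx d$. To measure when this is accurate, put
$$\eta=\frac1d\operatorname{tr}(I+\mathcal I^*)^{-1}\in[1/d,1].$$
Then $\eta\to0$ exactly when all but $o(d)$ eigenvalues of $\mathcal I^*$ diverge. Define also the linear approximation
$$\check w=w^*+(\mathcal I^*+KI)^{-1}\nabla\ell(w^*),\qquad K=16\eta^{-2/3}.$$

**Theorem 3.3.** *In every BTL model,*
$$\mathbb E|2\Lambda-d|\le C\eta^{1/6}d,\qquad \mathbb E\,\mathrm{KL}(\bar p\,\|\,p(\check w))\le C\eta^{1/6}d .$$
*If no pair is compared more than $m$ times, then $\eta\le\frac{m+2}{d}\sum_i(1+\nu_i)^{-1}$.*

When $m$ is bounded, it therefore suffices that the Fisher degree of a typical item diverges. The graph need not even be connected. Some such condition is needed: on a tree with one comparison per edge and $w^*=0$, we have $2\Lambda=2(d-1)\log2$.

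### 3.1 Comparison to Existing Results

**The complete graph.** Consider a single round robin with $w_i^*=\beta i$. Here $\nu_i\asymp\min(d,1/\beta)$ for $\beta\le1$, and $\nu_i\asymp e^{-\beta}$ for $\beta\ge1$. Theorem 3.2 gives $\mathbb E\Lambda\asymp d$ in the first case and $\mathbb E\Lambda\asymp d\beta e^{-\beta}$ in the second. Theorem 3.3 gives $2\Lambda/d\to1$ in $L^1$ whenever $\beta\to0$ and $d\to\infty$, that is, for any dynamic range $o(d)$.

The classical analyses (Simons & Yao, 1999; Yan et al., 2023) allow a range of at most logarithmic order. Within that range they give distributional limits, whereas Theorem 3.3 is a first-order statement.

**General logistic regression.** The lower bound of Chardon et al. (2026) shows that Theorem 3.1 is false for arbitrary real designs. For integer designs the factor $\log s$ is sharp, by the following moment-curve example.

Take rows $(1,j,j^2)$ for $j=1,\dots,m$, with $m\ge2$, and $w^*=(-\log(m-1),0,0)$. Every response has mean $1/m$. With probability at least $1/e$ there is exactly one success, at some $j_0$. The quadratic $\frac12-(j-j_0)^2$ then separates the data, so $\Lambda\ge\log m$. With $d/3$ independent blocks we have $s\le3m^2$ and $\mathbb E\Lambda\ge d\log m/(3e)$.

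## 4 Consistency of the MLE with No Condition on the Graph or the Scores

When the MLE does not exist, some fitted scores diverge along any maximizing sequence. A bound without hypotheses must therefore cap the loss of each item. For $U\subseteq[d]$, put
$$\operatorname{err}_U(\Delta)=\min_{a\in\mathbb R}\sum_{i\in U}\min\{1,(\Delta_i-a)^2\}.$$
Let $\mathcal I^*_U$ be the $|U|\times|U|$ Fisher information of the comparisons within $U$. We omit the subscript when $U=[d]$.

**Theorem 4.1.** *In every integer design, with probability at least $1-e^{-t}$, every $\gamma$-MLE satisfies*
$$\mathsf H^2(p(\tilde w),p^*)\le C(d\log2s+t+\gamma).\tag{2}$$
*In the BTL model, on the same event, for every $U$ with $\lambda_2(\mathcal I^*_U)>0$,*
$$\operatorname{err}_U(\tilde w-w^*)\le\frac{C(d+t+\gamma)}{\lambda_2(\mathcal I^*_U)}.\tag{3}$$
*Also in the BTL model, $\mathbb E\,\mathsf H^2(p(\tilde w),p^*)\le C(d^*+\gamma)$. If the graph is connected, then*
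$$\sqrt{\mathbb E\operatorname{err}(\tilde w-w^*)}\le\sqrt{\operatorname{tr}\mathcal I^{*+}}+C\sqrt{\frac{\eta^{1/6}d+\gamma}{\lambda_2(\mathcal I^*)}} .\tag{4}$$

The leading term in (4) is the Cramér–Rao bound, with its exact constant.

The bound (3) also describes how badly Ford's condition can fail. Moving the strong components of the win graph apart, in their topological order, never lowers the likelihood. So there are $1$-MLEs in which all components are arbitrarily far apart. By (3), all but $C(d+t)/\lambda_2(\mathcal I^*)$ items then lie in one component.

The next result gives the optimal risk at every instance. Put $d_*=\sum_i\min(1,\nu_i)$.

**Theorem 4.2.** *For every comparison graph and every $w^*$,*
$$\inf_{\hat p}\ \sup_{\|w-w^*\|_\infty\le1/2}\mathbb E_w\,\mathsf H^2(\hat p,p(w))\asymp d_* .$$
*The single unbiased estimator $\bar p$ attains the upper bound at every $w^*$.*

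Suppose every item is compared at least once. Taking $w^*=0$ shows that the minimax risk over $\mathbb R^d$ is of order $d$, and by Theorem 4.1 any $1$-MLE attains it. Locally, concavity gives $d^*\le d_*\log(ed/d_*)$, so the MLE loses at most this logarithm.

The estimator $\bar p$ averages over the orientations of the comparison graph that have the observed win totals. It can be approximated in randomized polynomial time, through the reduction to bipartite perfect matchings (Mihail & Winkler, 1996; Jerrum et al., 2004).

### 4.1 Comparison to Existing Results

**Arbitrary graph without bounded dynamic range.** In our normalization, Theorem 4.1 of Bong & Rinaldo (2022) assumes $\lambda_2(\mathcal I^*)\ge C\sqrt{v_{\max}\log d}$, where $v_{\max}$ is the maximum degree. It bounds a proxy loss by $C\kappa td/\lambda_2(\mathcal I^*)$.

The bound (3) removes the assumption, removes $\kappa$, and replaces $td$ by $d+t$. Their proxy is comparable to our loss for errors up to one. It also controls larger errors linearly, which is impossible once the MLE may fail to exist.

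**Sparse expanders.** Take a $D$-regular graph with spectral gap of order $D$, and bounded score gaps along its edges. If $D\le c\log d$, with $c$ small enough in terms of the gap bound, some item is undefeated with high probability. Results on the unregularized MLE then do not apply.

Nevertheless (3) gives an average error $O(1/D)$, without the knowledge of the range required by Shah et al. (2016). If $D\to\infty$, however slowly, (4) gives the risk bound $(1+o(1))\operatorname{tr}\mathcal I^{*+}$.

**Banded graph.** In the example of Bong & Rinaldo (2022), the scores are equally spaced in $[-B,B]$, and items within $W$ places are compared $T$ times. Their bound is of order $d^3e^{4BW/d}/(TW^3)$, and their hypothesis forces $TW^5\ge cd^4\log d$.

The bound (3) gives $d^3e^{2BW/d}/(TW^3)$ for all $T$ and $W$. The bound (2) gives an average squared Hellinger error $O(1/(TW))$ per comparison, for every $B$.

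## 5 Online Comparison Graphs

Bong & Rinaldo (2022) note that banded graphs can arise when opponents are chosen from current estimates, and ask for the properties of the resulting estimators. We show that such graphs can behave very differently from banded graphs fixed in advance.

Let $d$ be even, and let every player play once in each of $T$ rounds. Ratings start at $u_0=0$. If $i$ meets $j$ in round $t$, the Elo update is
$$u_{t,i}=u_{t-1,i}+\frac4t\big(\mathbf 1\{i\text{ wins}\}-\sigma(u_{t-1,i}-u_{t-1,j})\big).$$
The gain $4/t$ is the inverse of the Fisher information in $t$ evenly matched games.

A *Swiss rule of width $W$* chooses each round's pairs from the past, subject to two constraints. No pair meets twice, and opponents are at most $W$ places apart in the current rating order.

Such rules exist for $W=4T$ when $2\le T\le d/2$. Split the order into consecutive blocks of even size between $2T$ and $4T$. In each block, the graph of pairs that have not yet met has a perfect matching by Dirac's theorem.

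**Theorem 5.1.** *Let $w^*=0$, $T\ge C$ and $TW(1+\log T)^4\le d$. Under any Swiss rule of width $W$, the following hold with probability at least $0.9$.*

1. *$\Lambda\ge\frac d2\log T-Cd$.*
2. *Every $w$ with $\ell(w)\ge\max_z\{\ell(z)-\|z\|^2/2\}-d$ satisfies $\min_a\|w-a\mathbf 1\|^2\ge cd$.*

Part 2 covers the MLE, every $d$-MLE, and every ridge estimator with penalty $\lambda\|w\|^2/2$ and $\lambda\le1$. Their average squared error stays bounded away from zero for $T$ as large as $c\sqrt d/\log^2d$. By contrast, if the rounds are fixed in advance and form an expander, the MLE is uniformly consistent once $T\gg\log^3d$ (Yang & Ma, 2026).

The cause is that a player with early luck goes on to meet others with the same luck, so later games never correct it. Inflated spreads under adaptive pairing have been observed in simulations (Bramley, 2015). A logarithmic cost of adaptivity is familiar from least squares (Lai & Wei, 1982).

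## 6 Discussion

For a graph fixed in advance, the BTL likelihood has the size predicted by Wilks' theorem, up to a universal constant, whatever the topology and the dynamic range. Existence of the MLE plays no role in this.

The results have limits. Our losses are sums over items or comparisons, so they do not replace entrywise bounds. The constants and the exponent $1/6$ are not optimized, and the exact Wilks constant is proved only for graphs. We do not know whether the MLE itself attains $d_*$ at every instance. Theorem 5.1 treats equal scores. The size of the distortion for general scores, and the best way to correct it, remain open.

## A Proofs

Write $p=p^*$, $H=\mathcal I^*$, $g=S-\mathbb ES=\nabla\ell(w^*)$ and $\kappa_k(u)=\log\mathbb Ee^{u(y_k-p_k)}$. Then
$$\ell(w^*+\delta)-\ell(w^*)=g^\top\delta-\sum_k\kappa_k(x_k^\top\delta).\tag{5}$$
In both response families $|\kappa_k'''|\le\kappa_k''$, so
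$$v_ke^{-|u|}\le\kappa_k''(u)\le v_ke^{|u|}.\tag{6}$$
Hence $\kappa_k\le v_k\phi$, where $\phi(u)=e^{|u|}-1-|u|$. The conjugate of $\phi$ is Bennett's function $\phi^*(z)=(1+z)\log(1+z)-z$ for $z\ge0$, and $\phi^*(z)\ge\frac13\min(z^2,z)$. Taking conjugates gives
$$\mathrm{KL}(q_k\|p_k)\ge\tfrac13\min\{(q_k-p_k)^2/v_k,\ |q_k-p_k|\}.\tag{7}$$

Let $\mathbb P_q$ be the law of independent responses with means $q$, and let $v(q_k)$ be their variances. The characteristic function of a response has modulus at most $\exp\{-v(q_k)(1-\cos\theta)\}$. For weights $b_k\ge0$, define
$$Z(b)=(2\pi)^{-d}\int_{[0,2\pi]^d}\exp\Big\{-\sum_kb_k(1-\cos x_k^\top\theta)\Big\}d\theta,\qquad H_b=\sum_kb_kx_kx_k^\top .$$
Then $Z$ is nonincreasing in each weight, and Fourier inversion gives
$$\max_x\mathbb P_q(S=x)\le Z(v(q)).\tag{8}$$

For $0<\epsilon\le1/2$, call $k$ *$\epsilon$-bad for $q$* if $v(q_k)<(1-\epsilon)v_k$. Let $R$ be the sum of $v_kx_kx_k^\top$ over the bad indices. A bad index has $|q_k-p_k|>\epsilon v_k$, so (7) yields
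$$\operatorname{tr}R\le3s^2\epsilon^{-2}\,\mathrm{KL}(q\|p).\tag{9}$$

### A.1 Proof for Theorem 3.1

Regard $\bar p$ and $\bar\Lambda$ as functions of the value $x$ of $S$, and put $\pi(x)=\mathbb P_{\bar p(x)}(S=x)$. The function $\log(d\mathbb P_q/d\mathbb P)$ is affine in $y$. For $q=\bar p(x)$ it is finite on the event $\{S=x\}$, and its conditional mean given that event is $\bar\Lambda(x)$. By Jensen's inequality,
$$\mathbb P(S=x)\le e^{-\bar\Lambda(x)}\pi(x).\tag{10}$$

We will sum $\pi$ over a level set of $\bar\Lambda$. This is a local version of Shtarkov's (1987) sum. Fourier estimates at a fitted product measure are also the basis of the counting method of Barvinok & Hartigan (2010). The two lemmas below are proved in Section A.7.

**Lemma A.1.** *For all mean vectors $p$ and $q$, with $H$ computed at $p$,*
$$\max_x\mathbb P_q(S=x)\le(Cs^2)^d\big(1+\mathrm{KL}(q\|p)/d\big)^{d/2}\det(I+H)^{-1/2}.$$

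**Lemma A.2.** *The number of values $x$ with $\bar\Lambda(x)\le r$ is at most*
$$(Cs)^d(1+r/d)^{3d/2}\det(I+H)^{1/2}.$$

Combine these with (10). The determinants cancel, and for every integer $r\ge1$,
$$\mathbb P(r-1\le\bar\Lambda<r)\le e^{1-r}(Cs^3)^d(1+r/d)^{2d}\le e^{1-3r/4}(64Cs^3)^d .$$
The last step uses $1+z\le8e^{z/8}$. Multiply by $e^{r/2}$ and sum over $r$ to obtain the moment bound. Markov's inequality gives the tail bound. ∎

### A.2 Proof for Theorem 3.2

Taking logarithms and expectations in (10) gives
$$\mathbb E\bar\Lambda\le\operatorname{Ent}(S)+\mathbb E\log\pi(S).\tag{11}$$
We also use the standard bound for an integer vector $V$ with covariance $\Sigma$:
$$\operatorname{Ent}(V)\le\tfrac12\log\det\big(2\pi e(\Sigma+I/12)\big).\tag{12}$$
It follows by adding a uniform vector on the unit cube and using the maximal entropy of the Gaussian.

*Upper bound.* Let $A=\{i:\nu_i\ge1\}$ and $m=|A|$. Let $H_{AA}$ be the corresponding principal submatrix. Terms indexed by $A$ are zero if $m=0$.

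By (12), $\operatorname{Ent}(S_A)\le\frac12\log\det(I+H_{AA})+Cm$. Lemma A.1, applied to the rows restricted to $A$, gives
$$\log\pi(S)\le Cm+\tfrac12\bar\Lambda-\tfrac12\log\det(I+H_{AA}).$$

Now let $i\notin A$ with $\nu_i>0$. Designate a favorite in each comparison, breaking ties arbitrarily. The probability of an upset in comparison $k$ is $m_k=\min(p_k,1-p_k)\in[v_k,2v_k]$. Let $V$ be the difference between $S_i$ and its value when every favorite wins. Then $\mathbb E|V|\le2\nu_i$. Gibbs' inequality against the law $\frac{1-\rho}{1+\rho}\rho^{|z|}$ on $\mathbb Z$, with $\rho=\nu_i/3$, gives
$$\operatorname{Ent}(S_i)\le\log\tfrac{1+\rho}{1-\rho}+2\nu_i\log(3/\nu_i)\le C\psi(\nu_i).$$
By subadditivity of entropy and (11), $\mathbb E\bar\Lambda\le Cd^*+\frac12\mathbb E\bar\Lambda$, which proves the upper bound.

*Lower bound.* Convexity gives $\phi(\delta_i-\delta_j)\le\frac12\phi(2\delta_i)+\frac12\phi(2\delta_j)$. Inserting this in (5) separates the coordinates:
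$$\Lambda\ge\sum_i\sup_{\delta_i}\Big\{g_i\delta_i-\frac{\nu_i}2\phi(2\delta_i)\Big\}=\frac12\sum_{i:\nu_i>0}\nu_i\,\phi^*(|g_i|/\nu_i).$$

Suppose $\nu_i\ge1/16$. We have $\mathbb Eg_i^2=\nu_i$ and $\mathbb Eg_i^4\le3\nu_i^2+\nu_i$. By the Paley–Zygmund inequality, $\mathbb P(g_i^2\ge\nu_i/2)\ge c$. On that event the $i$th term is at least $c$.

Suppose $0<\nu_i<1/16$. With probability at least $\nu_i/2$, exactly one comparison of item $i$ is an upset. Then $|g_i|\ge1-2\nu_i\ge1/2$, and
$$\nu_i\phi^*(|g_i|/\nu_i)\ge\tfrac12\big(\log\tfrac1{2\nu_i}-1\big)\ge c\log(e/\nu_i).$$
In both cases the $i$th term has expectation at least $c\psi(\nu_i)$. ∎

### A.3 Proof for Theorem 3.3

We need a version of Lemma A.1 with the correct constant, and an analysis of $\check w$. Both lemmas are proved in Section A.7.

**Lemma A.3.** *For a BTL design, all weights $b_k\ge0$ and $0<\epsilon\le1/4$,*
$$\log Z(b)\le-\tfrac d2\log2\pi+\tfrac12\log\det(H_b+\epsilon^{-3}I)-\log\det(H_b+\epsilon I)+C\epsilon d .$$

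**Lemma A.4.** *Let $\Lambda_0=\ell(\check w)-\ell(w^*)$ and $u_k=x_k^\top(\check w-w^*)$. Then*
$$\mathbb E\sum_kv_k|u_k|^3e^{|u_k|}\le C\eta^{1/3}d,\qquad\mathbb E|\Lambda_0-d/2|\le C\eta^{1/3}d .$$

Set $\epsilon=\eta^{1/6}$. We claim that
$$\mathbb E\bar\Lambda\le d/2+C\epsilon d.\tag{13}$$
If $\epsilon>1/4$, this follows from Theorem 3.1. Assume $\epsilon\le1/4$.

Let $R$ be as in (9) for $q=\bar p$. Put $b_k=0$ at the $\epsilon$-bad indices and $b_k=(1-\epsilon)v_k$ elsewhere. Then $b_k\le v(\bar p_k)$ and $H_b=(1-\epsilon)(H-R)$.

Let $\alpha_j\le\beta_j$ be the ordered eigenvalues of $H-R$ and $H$. They are nonnegative, and $\sum_j(\beta_j-\alpha_j)=\operatorname{tr}R$. Combining (8), (11), (12) and Lemma A.3 gives
$$\mathbb E\bar\Lambda\le\frac d2+C\epsilon d+\sum_j\log\frac{\beta_j+\epsilon^{-3}}{\beta_j+\epsilon}+\mathbb E\sum_j\log\frac{\beta_j+\epsilon}{\alpha_j+\epsilon}.$$
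The first sum is at most $\epsilon^{-4}\sum_j(1+\beta_j)^{-1}=\epsilon^2d$.

For the second sum, put $J=\epsilon^{-4}$. At most $(1+J)\eta d\le2\epsilon^2d$ indices have $\beta_j\le J$, and each contributes at most $\log(1+J/\epsilon)$. If $\beta_j>J$, convexity in $\alpha_j\in[0,\beta_j]$ gives
$$\log\frac{\beta_j+\epsilon}{\alpha_j+\epsilon}\le\frac{\beta_j-\alpha_j}{\beta_j}\log(1+\beta_j/\epsilon)\le\frac{\beta_j-\alpha_j}{J}\log(1+J/\epsilon).$$
By (9) and Theorem 3.1, $\mathbb E\operatorname{tr}R\le Cd/\epsilon^2$. The expected second sum is therefore at most $C\epsilon^2\log(1/\epsilon)\,d$. This proves (13).

By (1), $\Lambda_0\le\Lambda\le\bar\Lambda$ and $\bar\Lambda-\Lambda_0=\mathrm{KL}(\bar p\|p(\check w))$. Lemma A.4 and (13) give $\mathbb E(\bar\Lambda-\Lambda_0)\le C\epsilon d$. Both displayed bounds of the theorem follow.

It remains to bound $\eta$. Let $D=\operatorname{diag}(1+\nu_i)$, and write $I+H=D^{1/2}(I-N)D^{1/2}$. The off-diagonal entries of $H$ have modulus at most $m/4$, so
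$$\|N\|_F^2=\sum_{i\ne j}\frac{H_{ij}^2}{D_{ii}D_{jj}}\le\sum_{i\ne j}\frac{H_{ij}^2}{D_{ii}^2}\le\frac m4\operatorname{tr}D^{-1}.$$
Thus at most $m\operatorname{tr}D^{-1}$ eigenvalues of $N$ exceed $1/2$. Up to a perturbation of that rank, $I+H$ dominates $D/2$. Since also $I+H\succeq I$, interlacing gives $\operatorname{tr}(I+H)^{-1}\le(m+2)\operatorname{tr}D^{-1}$. ∎

### A.4 Proof for Theorem 4.1

Write $\tilde p=p(\tilde w)$. Since $\ell(\tilde w)\ge\ell(w^*)-\gamma$, identity (1) gives $\mathrm{KL}(\bar p\|\tilde p)\le\bar\Lambda+\gamma$. By the triangle inequality,
$$\mathsf H^2(\tilde p,p)\le4\bar\Lambda+2\gamma .$$
Theorems 3.1 and 3.2 now give (2) and the bound in expectation.

Consider two Bernoulli laws with means $p_k$ and $q_k$ whose log-odds differ by $u$. By (6), $|q_k-p_k|\ge\frac12v_k\min(1,|u|)$. By symmetry assume $p_k\le1/2$, so that $p_k\le2v_k$. Then
$$\mathsf H^2(q_k,p_k)\ge\frac{(q_k-p_k)^2}{2(4v_k+|q_k-p_k|)}\ge\frac{v_k}{36}\min(1,u^2).\tag{14}$$

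For any $\Delta\in\mathbb R^d$, let $a$ be a median of $(\Delta_i)_{i\in U}$, and let $f_i$ be $\Delta_i-a$ clipped to $[-1,1]$. Then $|f_i-f_j|\le2\min(1,|\Delta_i-\Delta_j|)$. Zero is a median of $f$ on $U$, and a mean lies within one standard deviation of a median. With $\bar f$ the mean of $f$ on $U$, we obtain
$$\operatorname{err}_U(\Delta)\le\sum_{i\in U}f_i^2\le2\sum_{i\in U}(f_i-\bar f)^2\le\frac8{\lambda_2(\mathcal I^*_U)}\sum_kv_k\min\{1,(x_k^\top\Delta)^2\}.\tag{15}$$
Together with (14) and (2), this proves (3).

For (4), write $\check p=p(\check w)$. Since $\ell(\tilde w)\ge\ell(\check w)-\gamma$, identity (1) gives $\mathsf H^2(\tilde p,\check p)\le4\mathrm{KL}(\bar p\|\check p)+2\gamma$. If $|u_k|\le1$, then $v_k\le e\,v(\check p_k)$. Applying (14) at $\check p$,
$$\sum_kv_k\min\{1,(x_k^\top(\tilde w-\check w))^2\}\le36e\,\mathsf H^2(\tilde p,\check p)+\sum_kv_k|u_k|^3 .$$
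By Theorem 3.3, Lemma A.4 and (15),
$$\mathbb E\operatorname{err}(\tilde w-\check w)\le C(\eta^{1/6}d+\gamma)/\lambda_2(H).$$
Finally, $\sqrt{\operatorname{err}}$ is subadditive, and $\mathbb E\|\check w-w^*\|^2=\operatorname{tr}H(H+KI)^{-2}\le\operatorname{tr}H^+$. Minkowski's inequality gives (4). ∎

### A.5 Proof for Theorem 4.2

On the neighborhood in the theorem, all log-odds are within $1$ of their values at $w^*$. All variances and Fisher degrees therefore change by a factor of at most $e$.

*Upper bound.* By this observation, it suffices to bound the risk of $\bar p$ at $w^*$. Let $A=\{i:\nu_i\ge1\}$. For every $k$, Jensen's inequality gives
$$\mathbb E\,\mathsf H^2(\bar p_k,p_k)\le2\mathbb E|\bar p_k-p_k|\le2\mathbb E|y_k-p_k|=4v_k .$$
So the comparisons that involve an item outside $A$ contribute at most $4\sum_{i\notin A}\nu_i$.

Let $S^A$ be the sufficient statistic of the comparisons within $A$. For such a comparison, put $\bar p_k^A=\mathbb E[y_k\mid S^A]$. The vector $S$ is a function of $S^A$ and of the remaining outcomes, which are independent of the comparisons within $A$. Hence $\bar p_k=\mathbb E[\bar p^A_k\mid S]$.

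By Jensen's inequality, $\mathbb E\,\mathrm{KL}(\bar p_k\|p_k)\le\mathbb E\,\mathrm{KL}(\bar p^A_k\|p_k)$. By Theorem 3.1 for the subgraph on $A$, these terms sum to at most $C|A|$.

*Lower bound.* We use Assouad's method. Draw $w_i=w_i^*\pm a_i$ with independent fair signs, where $a_i=\frac12\max(1,\nu_i)^{-1/2}$.

Fix all signs except the $i$th. The two resulting laws have divergence at most $\frac12(2a_i)^2e\nu_i\le e/2$. By the Bretagnolle–Huber inequality, their overlap is at least $c$. For a comparison $k$ involving $i$, (14) shows that the two values of $p_k(w)$ are at squared Hellinger distance at least $cv_ka_i^2$.

The Bayes risk for coordinate $k$ is therefore at least $cv_k\max(a_{i_k}^2,a_{j_k}^2)$. Summing over $k$ gives at least $c\sum_i\nu_ia_i^2\asymp d_*$. ∎

### A.6 Proof for Theorem 5.1

Let $L(w)=\ell(w)-\ell(0)$ and $\tau=1+\log T$. We first bound $L$ from above by the Gaussian mixture argument of Kakade & Ng (2004). We then exhibit a vector, far from zero, that nearly attains the bound.

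*Upper bound.* For fixed $w$ we have $\mathbb Ee^{L(w)}=1$, also under adaptive pairing. So the average $M_\lambda$ of $e^{L(w)}$ over $w\sim N(0,I/\lambda)$ has mean one. Each round is a matching, so $\nabla^2L\succeq-\frac T2I$. Expanding $L(w)-\lambda\|w\|^2/2$ around its maximizer and integrating gives
$$L(w)-\frac\lambda2\|w\|^2\le\log M_\lambda+\frac d2\log\Big(1+\frac T{2\lambda}\Big)\quad\text{for all }w.\tag{16}$$

*A test vector.* Let $\xi_{t,i}=\pm1$ be the result of player $i$ in round $t$, and put $m_{t,i}=\sum_{r\le t}2\xi_{r,i}/r$. Since $w^*=0$, all games are fair coin flips, and $\mathbb E\|m_T\|^2\le7d$.

All ratings lie in $[-4\tau,4\tau]$. Each interval between consecutive ratings is straddled by at most $W$ games of a round. So the squared rating gaps in one round sum to at most $64\tau^2W$.

In round $t$, the increment of $u-m$ for a player is at most $1/t$ times that player's rating gap. Hence $\|u_t-m_t\|\le12\tau^2\sqrt W$, and
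$$\sum_{\{i,j\}\text{ in round }t}(m_{t-1,i}-m_{t-1,j})^2\le C\tau^4W.\tag{17}$$

Consider a game between $i$ and $j$ in round $t$, and put $z=m_{T,i}-m_{T,j}$. Its contribution to $L(m_T)$ is
$$\xi_{t,i}z/2-\log\cosh(z/2)\ge\xi_{t,i}z/2-z^2/8 .$$
The two players never meet again. Conditionally on the history up to the pairing of round $t$, therefore,
$$\mathbb E\,\xi_{t,i}z=\frac4t,\qquad\mathbb Ez^2=(m_{t-1,i}-m_{t-1,j})^2+\frac{16}{t^2}+\sum_{r=t+1}^T\frac8{r^2}.$$
The last sum is at most $8/t$. Summing over all games and using (17),
$$\mathbb EL(m_T)\ge\frac d2\sum_{t=1}^T\Big(\frac1t-\frac2{t^2}\Big)-CT\tau^4W\ge\frac d2\log T-Cd .$$

*Conclusion.* Let $X=L(m_T)-\|m_T\|^2/2-\frac d2\log T$. We have shown that $\mathbb EX\ge-Cd$. By (16) with $\lambda=1$, $\mathbb E\max(X,0)\le Cd$. Hence $\mathbb E|X|\le Cd$, and $X\ge-C_1d$ with probability at least $0.95$ for a universal $C_1$. This proves part 1.

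Set $\log\lambda=2C_1+5$, and require $T\ge2\lambda$. With probability at least $0.95$ we also have $\log M_\lambda\le d$. On both events, every $w$ in part 2 satisfies
$$\frac d2\log T-(C_1+1)d\le L(w)\le d+\frac\lambda2\|w\|^2+\frac d2\log\frac T\lambda .$$
This gives $\|w\|^2\ge d/\lambda$. Since $\ell$ is shift invariant, the same holds for every $w-a\mathbf 1$. ∎

### A.7 Proofs of Lemmas

#### A.7.1 Proof of Lemma A.1

We may take $s$ to be an integer. Divide $[0,2\pi]^d$ into $(4s)^d$ cubes of side $\pi/(2s)$. Fix a cube with center $\theta_0$, and let $a_k$ be a point of $2\pi\mathbb Z$ nearest to $x_k^\top\theta_0$.

Throughout the cube, $|x_k^\top\theta-a_k|\le5\pi/4$ and $\|\theta-\theta_0\|^2\le d$. Also $1-\cos z\ge z^2/10$ for $|z|\le5\pi/4$. So the integral over this cube in the definition of $Z(b)$ is at most
$$e^{d/10}\int_{\mathbb R^d}\exp\Big\{-\frac1{10}\Big[\sum_kb_k(x_k^\top\theta-a_k)^2+\|\theta-\theta_0\|^2\Big]\Big\}d\theta\le\frac{e^{d/10}(10\pi)^{d/2}}{\det(I+H_b)^{1/2}}.$$
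Summing over the cubes gives $Z(b)\le(4s)^d\det(I+H_b)^{-1/2}$.

Take $b=v(q)$, and let $R$ be as in (9) with $\epsilon=1/2$. Then $H\preceq2(H_b+R)$. Consequently,
$$\det(I+H)\le2^d\det(I+H_b)\det(I+R)\le2^d\det(I+H_b)\,(1+\operatorname{tr}R/d)^d .$$
Now apply (8) and (9). ∎

#### A.7.2 Proof of Lemma A.2

Let $q=\bar p(x)$, so that $x-\mathbb ES=\sum_k(q_k-p_k)x_k$. Split this sum as $a+a'$, where $a$ collects the indices with $|q_k-p_k|\le v_k$. By (7) and the Cauchy–Schwarz inequality,
$$a^\top(I+H)^{-1}a\le3r,\qquad\|a'\|_1\le3sr .$$

Round each coordinate of $a'$ toward zero to obtain $z\in\mathbb Z^d$. Then $\|z\|_1\le3sr$ and $\|a'-z\|\le\sqrt d$. The number of possible $z$ is at most
$$2^d\binom{d+\lfloor3sr\rfloor}{d}\le\big(2e(1+3sr/d)\big)^d .$$

For a fixed $z$, the unit cubes centered at the corresponding points $x$ have disjoint interiors. They lie in the ellipsoid
$$\mathbb ES+z+\Big\{u:\sqrt{u^\top(I+H)^{-1}u}\le\sqrt{3r}+\tfrac32\sqrt d\Big\}.$$
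The Euclidean unit ball has volume at most $(2\pi e/d)^{d/2}$. So this ellipsoid has volume at most $C^d(1+r/d)^{d/2}\det(I+H)^{1/2}$. Multiplying the two bounds proves the lemma. ∎

#### A.7.3 Proof of Lemma A.3

We compare the torus integral with a complex Gaussian integral, which can be evaluated exactly. Splitting a Gaussian field into its modulus and a spin field is a familiar device in statistical mechanics; see Duminil-Copin et al. (2020) for the real case.

We have
$$\int_{\mathbb C^d}e^{-z^*(H_b+\epsilon I)z/2}\,dz=\frac{(2\pi)^d}{\det(H_b+\epsilon I)} .$$
Restrict the integral to points $z_j=r_je^{\mathrm i\theta_j}$ with $r_j=1-\epsilon+\rho_j$ and $|\rho_j|\le\epsilon$. On this set $1-2\epsilon\le r_j\le1$. Since
$$|z_i-z_j|^2=(\rho_i-\rho_j)^2+2r_ir_j\big(1-\cos(\theta_i-\theta_j)\big),$$
we obtain
$$z^*(H_b+\epsilon I)z\le\rho^\top H_b\rho+2\sum_kb_k(1-\cos x_k^\top\theta)+\epsilon d .$$
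In polar coordinates, this yields
$$\frac1{\det(H_b+\epsilon I)}\ge(1-2\epsilon)^de^{-\epsilon d/2}\,Z(b)\int_{[-\epsilon,\epsilon]^d}e^{-\rho^\top H_b\rho/2}\,d\rho .$$

The last integral decreases if $H_b$ is replaced by $H_b+\epsilon^{-3}I$. It then equals
$$(2\pi)^{d/2}\det(H_b+\epsilon^{-3}I)^{-1/2}\,\mathbb P(\|G\|_\infty\le\epsilon),$$
where $G$ is a centered Gaussian vector with covariance $\preceq\epsilon^3I$.

By Anderson's (1955) inequality, increasing the covariance of a centered Gaussian cannot increase the probability of a symmetric convex set. So this probability is at least $\mathbb P(|N(0,1)|\le\epsilon^{-1/2})^d$, which is at least $(1-\epsilon)^d$ by Chebyshev's inequality. Taking logarithms completes the proof. ∎

#### A.7.4 Proof of Lemma A.4

Let $G=(H+KI)^{-1}$, so that $u_k=\sum_l(x_k^\top Gx_l)(y_l-p_l)$. The coefficients in this sum have modulus at most $2/K$. Its variance is $\varsigma_k^2=x_k^\top GHGx_k\le2/K$. Moreover, $\sum_kv_k\varsigma_k^2=\operatorname{tr}(GH)^2\le d$.

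Put $\lambda=\sqrt K/2\ge2$. Since $\phi(z)\le z^2$ for $|z|\le1$, the bound $\kappa_l\le v_l\phi$ gives
$$\mathbb E\cosh(\lambda u_k)-1\le e^{\lambda^2\varsigma_k^2}-1\le2\lambda^2\varsigma_k^2 .$$
Also $|u|^3e^{|u|}\le C\lambda^{-3}(\cosh\lambda u-1)$ for all real $u$. Hence
$$\mathbb E\sum_kv_k|u_k|^3e^{|u_k|}\le Cd/\sqrt K\le C\eta^{1/3}d ,$$
which is the first assertion.

By (6), $|\kappa_k(u)-v_ku^2/2|\le v_k|u|^3e^{|u|}$. So (5) gives $\mathbb E|\Lambda_0-Q|\le C\eta^{1/3}d$, where
$$Q=g^\top Mg,\qquad M=G-\tfrac12GHG,\qquad0\preceq M\preceq G .$$
With $\beta_j$ the eigenvalues of $H$,
$$\mathbb EQ=\frac d2-\frac12\sum_j\Big(\frac K{\beta_j+K}\Big)^2 .$$
The sum is at most $K\eta d=16\eta^{1/3}d$.

Finally, $Q$ is a quadratic form in the independent variables $y_l-p_l$, and $\mathbb E(y_l-p_l)^4\le v_l$. Therefore
$$\operatorname{Var}Q\le2\operatorname{tr}(MH)^2+\max_l\,(x_l^\top Mx_l)\operatorname{tr}(MH)\le3d .$$
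Since $\eta\ge1/d$, we have $\sqrt d\le\eta^{1/3}d$, and the second assertion follows. ∎
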